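# The spectrum of objects filtered by an ordered commutative monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Balmer spectrum of compact $P$-filtered objects for every partially ordered commutative monoid $P$ and every tensor triangulated $\infty$-category of coefficients. No rigidity, finiteness, cancellation or lattice hypothesis is needed. When $P$ is a group, we also determine the structure sheaf and classify twist-closed thick subcategories, the latter for coefficients with no tensor product. For groups of finite rank, we determine exactly when the analogous classification of localizing subcategories holds.

## 1. Introduction

Let $\mathcal K$ be a small idempotent-complete stable $\infty$-category, and put $\mathcal C=\operatorname{Ind}\mathcal K$. For a poset $P$ put
$$\mathcal C[P]=\operatorname{Fun}(P^{\mathrm{op}},\mathcal C),\qquad \mathcal K[P]=\mathcal C[P]^\omega .$$
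Following [A], call $\mathcal K$ a *tt-$\infty$-category* if it carries an $\mathbb E_2$-monoidal structure that is exact in each variable. This includes the symmetric monoidal case.

An *ordered monoid* is a commutative monoid with a partial order such that $p\le q$ implies $p+r\le q+r$. For an ordered monoid $P$ and a tt-$\infty$-category $\mathcal K$, Day convolution makes $\mathcal K[P]$ a tt-$\infty$-category.

### Previous results

Gallauer [G] proved that, for a commutative ring $R$, the spectrum of the category $\operatorname{Perf}(R)[\mathbb Z]$ of perfect filtered complexes is the locally ringed space $\operatorname{Spec}^{\mathrm h}R[\beta]$. The strongest extensions I know are the following.

* Dell'Ambrogio and Stevenson [DS1, DS2] compute the spectra of graded commutative rings. This covers $\mathcal K=\operatorname{Perf}(R)$ when $P$ is a group. For noetherian graded rings they also classify localizing ideals.
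* Aoki [A, Theorem I and §5] allows any tt-$\infty$-category $\mathcal K$. He computes $\operatorname{Spc}\mathcal K[P]$ when $P$ is a *group* whose positive cone has *finite joins*. By a separate argument he computes the spectrum of compact $\mathcal C$-valued sheaves on a spectral space [A, Theorem II].

Our main theorem removes both of Aoki's hypotheses on $P$, and recovers both of his computations.

### New results

A *character* of an ordered monoid $P$ is a function $\chi$ from pairs $p\le q$ to $\{0,1\}$ such that
$$\chi(0,0)=1,\qquad \chi(p,r)=\chi(p,q)\chi(q,r),\qquad \chi(p+p',q+q')=\chi(p,q)\chi(p',q')$$
for $p\le q\le r$ and $p'\le q'$. Write $\chi(p)=\chi(p,p)$. Note that $\chi(p,q)=1$ forces $\chi(p)=\chi(q)=1$. Say that $\chi$ *inverts* $p\le q$ if $\chi(p)=\chi(q)=\chi(p,q)$.

Let $\operatorname{Char}(P)$ be the set of characters, with the topology generated by the open sets
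$$\{\chi:\chi(p)=0\},\qquad \{\chi:\chi\text{ inverts }p\le q\}.$$

A character defines a symmetric monoidal functor from $P$ to pointed sets. It sends $p$ to $S^0$ if $\chi(p)=1$, and to a point otherwise. It sends $p\le q$ to the identity of $S^0$ if $\chi(p,q)=1$, and to the zero map otherwise. Extending by colimits gives a functor $\Phi_\chi\colon\mathcal C[P]\to\mathcal C$. For $P=\mathbb Z$ these functors are the underlying object and the total associated graded.

**Theorem A.** *Let $P$ be any ordered monoid and $\mathcal K$ any tt-$\infty$-category.*

1. *The map*
$$\operatorname{Char}(P)\times\operatorname{Spc}\mathcal K\longrightarrow\operatorname{Spc}\mathcal K[P],\qquad(\chi,\mathfrak p)\longmapsto\Phi_\chi^{-1}(\mathfrak p)$$
*is a homeomorphism.*
2. *If $P$ is a group, the structure sheaf of $\operatorname{Spc}\mathcal K[P]$ is the inverse image of that of $\operatorname{Spc}\mathcal K$ under the projection.*

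The case $P=\mathbb Z$, $\mathcal K=\operatorname{Perf}(R)$ is Gallauer's theorem. Such a product formula cannot hold for all symmetric monoidal index categories. Indeed, the index category $B\mathbb Z$ with coefficients in a field $k$ gives $\operatorname{Spec}k[t^{\pm1}]$, which depends on $k$.

Now let $A$ be an ordered abelian group with positive cone $M$. A *face* of a commutative monoid is a submonoid $F$ such that $m+m'\in F$ implies $m,m'\in F$. Characters of $A$ correspond to faces of $M$, by the rule $\chi(a,b)=1\iff b-a\in F$. We write $\Phi_F$ for $\Phi_\chi$.

A subcategory of $\mathcal C[A]$ is *twist-closed* if it is stable under translation by $A$. The next two theorems need no tensor product on $\mathcal K$.

**Theorem B.** *Let $A$ and $\mathcal K$ be arbitrary. The assignment $\mathcal J\mapsto(\mathcal J_F)_F$, where $\mathcal J_F=\operatorname{thick}(\Phi_F\mathcal J)$, is a bijection from twist-closed thick subcategories of $\mathcal K[A]$ to those families of thick subcategories of $\mathcal K$, indexed by the faces of $M$, that satisfy:*

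$(\dagger)$ *If $x\in\mathcal J_F$, there is a finite set $\Lambda\subseteq M\setminus F$ such that $x\in\mathcal J_{F'}$ for every face $F'$ disjoint from $\Lambda$.*

*The inverse sends a family to $\{X:\Phi_FX\in\mathcal J_F\text{ for all }F\}$.*

For $A=\mathbb Z$, these families are the nested pairs of thick subcategories of $\mathcal K$. In particular, Gallauer's classification extends to noncommutative rings.

A *tree* in $A$ is a family $(a_s)$, indexed by finite binary words, such that
$$a_s\le a_t\ \text{ if $t$ extends $s$},\qquad a_{s1}\not\le a_t\ \text{ if $t$ extends $s0$}.$$
Here every word extends itself.

**Theorem C.** *Let $\mathcal K\neq0$. The following are equivalent.*

1. *$A$ contains no tree.*
2. *The faces of $M$ satisfy the descending chain condition, and $\mathcal L\mapsto(\mathcal L_F)_F$, where $\mathcal L_F=\operatorname{Loc}(\Phi_F\mathcal L)$, is a bijection from twist-closed localizing subcategories of $\mathcal C[A]$ to all families of localizing subcategories of $\mathcal C$.*

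The chain condition is automatic if $A$ has finite rank. If $\mathcal K$ is a tt-$\infty$-category, the bijections in Theorems B and C match tensor ideals with families of tensor ideals. This is because each $\Phi_F$ is monoidal and essentially surjective.

**Sources of the methods.** The use of tensor-nilpotent maps to compare supports goes back to Hopkins, Neeman [N1] and Thomason [T]. The use of residue objects in Theorem C follows [N1]. Lemma 7.2 is modelled on the theory of critical modules and Gabriel dimension. For commutative rings, Balchin, Gómez and Stevenson [BGS] show that Gabriel dimension implies generation by residue fields.

## 2. Conventions

The spectrum $\operatorname{Spc}\mathcal K$ is the set of prime thick tensor ideals, with basic open sets $U(x)=\{\mathfrak p:x\in\mathfrak p\}$ [B]. The stalk of its structure sheaf at $\mathfrak p$ is $\operatorname{End}_{\mathcal K/\mathfrak p}(\mathbf 1)$.

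We write $\mathbb S$ for the sphere spectrum, $\mathrm{Sp}$ for spectra, $\operatorname{map}$ for mapping spectra, and $X_p$ for the value of a presheaf $X$ at $p$. For $x\in\mathcal C$, let $x(p)$ be the presheaf equal to $x$ on $\{q:q\le p\}$ and zero elsewhere. Thus $\operatorname{map}(x(p),X)=\operatorname{map}(x,X_p)$.

The following standard facts come from $\mathcal C[P]\simeq\mathrm{Sp}[P]\otimes\mathcal C$ and the universal property of presheaves; see [L, §4.8.1] and [A, §2].

* The objects $x(p)$ with $x\in\mathcal K$ generate $\mathcal K[P]$ as a thick subcategory. In the monoidal case, $x(p)\otimes x'(q)=(x\otimes x')(p+q)$.
* A monotone map $u\colon P\to P'$ induces $\mathcal K[P]\to\mathcal K[P']$, with $x(p)\mapsto x(u(p))$. This functor is fully faithful if $u$ is an order embedding, and monoidal if $u$ is a homomorphism. So we regard $\mathcal K[E]$ as a thick subcategory of $\mathcal K[P]$ for $E\subseteq P$. Every object of $\mathcal K[P]$ lies in $\mathcal K[E]$ for some finite $E$.
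* A functor $w\colon P\to\mathrm{Sp}$ induces a colimit-preserving functor $\Phi_w\colon\mathcal C[P]\to\mathcal C$, with $x(p)\mapsto w(p)\otimes x$. This construction preserves sums in $w$, and its restriction to $\mathcal K[E]$ depends only on $w|_E$. The constant functor $w=\mathbb S$ gives $\operatorname{colim}$. If $w$ is symmetric monoidal, then $\Phi_w$ is monoidal.

We identify a character with its suspension spectrum $P\to\mathrm{Sp}$. This defines $\Phi_\chi$, which preserves compact objects.

Put $y_p=\mathbb S(p)$. For $p\le q$, let $\tau_{p,q}\colon y_p\to y_q$ be the canonical map and $c(p,q)$ its cone. We use the same symbols for their images in $\mathcal K[P]$ when $\mathcal K$ is monoidal.

We also use Neeman's localization theorem [N2]. If $\mathcal S\subseteq\mathcal K$, then $\operatorname{Loc}(\mathcal S)\cap\mathcal K=\operatorname{thick}(\mathcal S)$, and the functor $\mathcal K/\operatorname{thick}(\mathcal S)\to\mathcal C/\operatorname{Loc}(\mathcal S)$ is fully faithful.

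## 3. A nilpotence theorem

The following proposition is the key step. Although $P$ need not embed in a group, each finite piece of $P$ lifts to an ordered monoid that does.

**Proposition 3.1.** *Let $\mathcal K$ be a tt-$\infty$-category. Let $E=D\sqcup U$ be a finite subset of $P$, with $D$ down-closed in $E$. Put*
$$Z=\bigotimes_{d\in D,\ u\in U,\ d<u}c(d,u).$$
*For every map $f\colon V\to W$ with $V\in\mathcal K[D]$ and $W\in\mathcal K[U]$, we have $f^{\otimes N}\otimes Z=0$ for all large $N$.*

*Proof.* **Step 1: reduction to a group.** Let $G$ be the free abelian group on symbols $[e]$, $e\in E$. Let $M\subseteq G$ be the submonoid generated by the elements $[e']-[e]$ with $e<e'$. A strictly increasing function $E\to\mathbb Z$ extends to a homomorphism that is positive on these generators. Hence $M$ is the positive cone of a partial order on $G$. Give $Q=\mathbb N^E\subseteq G$ the induced order.

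We claim that the homomorphism $\sigma\colon Q\to P$, $[e]\mapsto e$, is monotone. Suppose $a\le b$ in $Q$, and write
$$b-a=\sum_{j=1}^r([e_j']-[e_j]),\qquad e_j<e_j',$$
with $r$ minimal. No $e_i'$ equals any $e_j$, since otherwise two terms could be merged. Comparing coefficients therefore shows that $v=a-\sum[e_j]$ lies in $Q$. Hence
$$\sigma(a)=\sigma(v)+\sum e_j\le\sigma(v)+\sum e_j'=\sigma(b).$$

We obtain monoidal functors
$$\mathcal K[G]\longleftarrow\mathcal K[Q]\longrightarrow\mathcal K[P],$$
and the left one is fully faithful. The inclusion $E\to P$ factors through $Q$, so $f$ and $Z$ lift to $\mathcal K[Q]$. It suffices to prove the vanishing in $\mathcal K[G]$.

**Step 2: $Z$ is concentrated in a strip.** Let $\ell\colon G\to\mathbb Z$ be the sum of the coordinates indexed by $U$. Let $m_1,\dots,m_k$ be the generators $[u]-[d]$ of $M$ with $d\in D$ and $u\in U$. Then $\ell(m_j)=1$. Since $D$ is down-closed, $\ell$ vanishes on all the other generators.

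For compact $T\in\mathrm{Sp}[G]$, each $T_a$ is a finite spectrum. The transition maps make
$$H(T)=\bigoplus_{a\in G}H_*(T_{-a};\mathbb Z)$$
a $G$-graded module over the monoid ring $\mathbb Z[M]$, whose monomials we write as $t^m$. This ring is noetherian, and $H(y_b)$ is free of rank one. By passing to cones and retracts, $H(T)$ is finitely generated for every compact $T$.

Regard $Z$ as an object of $\mathrm{Sp}[G]$. For each $j$, it is the cone of a map that induces multiplication by $t^{m_j}$ on $H$. The long exact sequence shows that $t^{2m_j}$ annihilates $H(Z)$. So $H(Z)$ is finitely generated over
$$\mathbb Z[M]/(t^{2m_1},\dots,t^{2m_k}).$$
Every nonzero monomial $t^m$ in this ring has $0\le\ell(m)\le k$. A finite spectrum with zero integral homology is zero. Hence there is an integer $n_0$ such that
$$Z_a=0\quad\text{whenever }|\ell(a)|>n_0.$$

**Step 3: vanishing.** The object $V^{\otimes N}\otimes Z$ lies in the thick subcategory generated by objects $x(a)$ with $0\le\ell(a)\le k$. The object $W^{\otimes N}\otimes Z$ lies in the thick subcategory generated by objects $x'(b)\otimes Z$ with $\ell(b)=N$. For $N>n_0+k$ we have
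$$\operatorname{map}\bigl(x(a),x'(b)\otimes Z\bigr)=\operatorname{map}(x,x'\otimes Z_{a-b})=0.$$
So every map $V^{\otimes N}\otimes Z\to W^{\otimes N}\otimes Z$ in $\mathcal K[G]$ is zero. ∎

**Corollary 3.2.** *Let $\mathfrak P$ be a prime of $\mathcal K[P]$. Put $\chi_{\mathfrak P}(p,q)=1$ if $y_p\notin\mathfrak P$ and $c(p,q)\in\mathfrak P$, and $\chi_{\mathfrak P}(p,q)=0$ otherwise. Then $\chi_{\mathfrak P}$ is a character. Moreover,*
$$\chi_{\mathfrak P}(p)=0\iff y_p\in\mathfrak P,\qquad \chi_{\mathfrak P}\text{ inverts }p\le q\iff c(p,q)\in\mathfrak P.$$

*Proof.* Write $\chi=\chi_{\mathfrak P}$ and work in $\mathcal K[P]/\mathfrak P$, where tensor products of nonzero objects are nonzero. The equation $\chi(p,q)=1$ says that $\tau_{p,q}$ is an isomorphism between nonzero objects. This gives the two displayed equivalences and $\chi(0,0)=1$. It also shows that $\chi(p,q)=\chi(p',q')=1$ implies $\chi(p+p',q+q')=1$.

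Conversely, suppose $\chi(p+p',q+q')=1$. Then $y_p$ and $y_{p'}$ are nonzero. For large $N$ we have $\tau_{p,q}^{\otimes N}\otimes c(p,q)=0$. This is trivial if $p=q$, and is Proposition 3.1 with $D=\{p\}$, $U=\{q\}$ otherwise. Thus
$$(\tau_{p,q}\otimes\tau_{p',q'})^{\otimes N}\otimes c(p,q)$$
is both zero and invertible. Its source vanishes, so $c(p,q)=0$. Hence $\chi(p,q)=1$, and likewise $\chi(p',q')=1$. This proves the third axiom.

For $p\le q\le r$, the third axiom gives
$$\chi(p,q)\chi(q,r)=\chi(p+q,q+r)=\chi(p,r)\chi(q).$$
If $\chi(q)=1$, this is the second axiom. If $\chi(q)=0$, then $\tau_{p,r}$ factors through a zero object, and both sides of the second axiom vanish. ∎

## 4. The block filtration

This section uses no tensor product on $\mathcal K$. Fix a character $\chi$ and a finite set $E\subseteq P$.

Call $e\in E$ *live* if $\chi(e)=1$, and *null* otherwise. The *blocks* of $E$ are the classes of the equivalence relation generated by the pairs $e\le e'$ in $E$ with $\chi(e,e')=1$. A block either consists of live elements or is a single null element.

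**Lemma 4.1.**

1. *If $e\le e'$ lie in the same live block, then $\chi(e,e')=1$.*
2. *The blocks can be numbered $B_1,\dots,B_r$ so that $e\in B_i$, $e'\in B_j$ and $e\le e'$ imply $i\le j$.*
3. *For each live block $B$ there are $v,t\in P$ such that $e+v\le t$ and $\chi(e+v,t)=1$ for all $e\in B$.*

*Proof.* Consider a closed walk in $E$. We allow arbitrary upward steps, and downward steps along pairs with $\chi=1$. We claim that either the walk is constant at a null element, or all its steps have $\chi=1$.

Suppose first that all vertices are live. Let $a\le b$ be the sums of the lower and upper ends of the upward steps. Let $a'\le b'$ be the corresponding sums for the downward steps. Since the walk is closed, $a+b'=b+a'$. Hence
$$\chi(a,b)\chi(a')=\chi(a+a',b+a')=\chi(a+a',a+b')=\chi(a)\chi(a',b')=1.$$
As $\chi(a,b)$ is the product of the values of the upward steps, all these values are $1$.

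Every step adjacent to a null vertex is upward. So if all vertices are null, the walk is constant. If both kinds of vertex occur, delete the null ones by composing steps. The result is a closed walk of live vertices with a step of value $0$, which we have just excluded. This proves the claim.

Any two elements of a block are joined by an allowed walk. The claim therefore gives (1). It also shows that the relation induced by $\le$ on distinct blocks has no directed cycle, which gives (2).

For (3), build $B$ one element at a time, starting from some $e_0$ with $v=0$ and $t=e_0$. We may assume that each new element $e$ is comparable to an earlier element $e'$. If $e\le e'$, keep $(v,t)$. If $e'\le e$, replace $(v,t)$ by $(v+e',t+e)$. In the second case, the relation for an earlier element $x$ is the sum of $x+v\le t$ and $e'\le e$. The relation for $e$ is the sum of $e'+v\le t$ and $e\le e$. All these pairs have $\chi=1$. ∎

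**Lemma 4.2.** *Let $X\in\mathcal K[E]$. There are cofiber sequences*
$$X^{\ge i+1}\to X^{\ge i}\to X^i\qquad(1\le i\le r)$$
*with $X^{\ge1}=X$, $X^{\ge r+1}=0$, $X^{\ge i}\in\mathcal K[B_i\cup\dots\cup B_r]$ and $X^i\in\mathcal K[B_i]$. Putting $x_i=\operatorname{colim}X^i\in\mathcal K$, we have*
$$\Phi_\chi X\simeq\bigoplus_{B_i\text{ live}}x_i .$$

*Proof.* Suppose $X^{\ge i}$ has been constructed. Put $U=B_{i+1}\cup\dots\cup B_r$, which is up-closed in $E$. Let $X^{\ge i+1}\to X^{\ge i}$ be the counit for restriction to $U$ followed by left Kan extension. On a generator $x(e)$, this counit is an equivalence if $e\in U$ and has zero source if $e\in B_i$. So its source lies in $\mathcal K[U]$ and its cone lies in $\mathcal K[B_i]$.

By Lemma 4.1(1), $\chi|_E=\bigoplus_{B_i\text{ live}}w_i$, where $w_i$ is constantly $\mathbb S$ on $B_i$ and zero elsewhere. The object $\Phi_{w_i}X^j$ is $x_i$ if $j=i$, and zero otherwise. Hence $\Phi_{w_i}X\simeq x_i$. ∎

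Let $N_E(\chi)$ be the set of characters $\chi'$ such that $\chi'(e)=0$ for every null $e\in E$, and $\chi'$ inverts every pair $e\le e'$ in $E$ with $\chi(e,e')=1$. This is an open neighbourhood of $\chi$.

**Lemma 4.3.** *If $X\in\mathcal K[E]$ and $\chi'\in N_E(\chi)$, then $\Phi_{\chi'}X\in\operatorname{thick}(\Phi_\chi X)$.*

*Proof.* On a null block, $\chi'$ is zero. On a live block, it is either zero or the constant functor $\mathbb S$. So each $\Phi_{\chi'}X^i$ is zero or is a summand $x_i$ of $\Phi_\chi X$. ∎

## 5. Proof of Theorem A(1)

Let $\mathfrak P$ be a prime of $\mathcal K[P]$. Put $\chi=\chi_{\mathfrak P}$ and $\mathfrak p=\{x:x(0)\in\mathfrak P\}$, which is a prime of $\mathcal K$. We first prove
$$\mathfrak P=\Phi_\chi^{-1}(\mathfrak p).\tag{5.1}$$
Take $X\in\mathcal K[E]$ with $E$ finite, and use the filtration of Lemma 4.2.

**Step 1: $X\in\mathfrak P$ if and only if every $X^i\in\mathfrak P$.**

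One direction is clear. For the other, suppose that $X\in\mathfrak P$ and that $i$ is minimal with $X^i\notin\mathfrak P$. Then $X^{\ge i}\in\mathfrak P$, so the connecting map
$$\delta\colon X^i\to\Sigma X^{\ge i+1}$$
is invertible modulo $\mathfrak P$.

If $e$ is null, then $y_e\in\mathfrak P$, so $\mathcal K[\{e\}]\subseteq\mathfrak P$. Hence $B_i$ is live. Apply Proposition 3.1 with $D=B_i$ and $U=B_{i+1}\cup\dots\cup B_r$. For $d<u$ with $d\in D$ and $u\in U$, we have $\chi(d)=1$ and $\chi(d,u)=0$. Thus $c(d,u)\notin\mathfrak P$, and so $Z\notin\mathfrak P$.

For large $N$, the map $\delta^{\otimes N}\otimes Z$ is zero, and it is invertible modulo $\mathfrak P$. Therefore $(X^i)^{\otimes N}\otimes Z\in\mathfrak P$. This contradicts primality.

**Step 2: if $B_i$ is live, then $X^i\in\mathfrak P$ if and only if $x_i\in\mathfrak p$.**

Choose $v,t$ as in Lemma 4.1(3). The inequality between the monotone maps $e\mapsto e+v$ and $e\mapsto t$, from $B_i$ to $P$, induces a natural transformation
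$$Y\otimes y_v\longrightarrow(\operatorname{colim}Y)(t),\qquad Y\in\mathcal K[B_i].$$
For $Y=x(e)$, its cone is $x(0)\otimes c(e+v,t)$, which lies in $\mathfrak P$. So its cone lies in $\mathfrak P$ for every $Y$. In particular, $X^i\otimes y_v\simeq x_i(0)\otimes y_t$ modulo $\mathfrak P$. Neither $y_v$ nor $y_t$ lies in $\mathfrak P$, which proves Step 2.

The pieces belonging to null blocks lie in $\mathfrak P$. So Steps 1 and 2 and the formula in Lemma 4.2 give (5.1).

**Step 3: the homeomorphism.**

Define $\rho(\mathfrak P)=(\chi_{\mathfrak P},\mathfrak p)$ and $\varphi(\chi,\mathfrak p)=\Phi_\chi^{-1}(\mathfrak p)$. Equation (5.1) says that $\varphi\rho=\mathrm{id}$.

We have $\Phi_\chi(x(0))=x$. The object $\Phi_\chi(y_p)$ is $\mathbf 1$ or $0$, according to $\chi(p)$. The object $\Phi_\chi(c(p,q))$ is zero if $\chi$ inverts $p\le q$, and otherwise has a shift of $\mathbf 1$ as a summand. Hence $\rho\varphi=\mathrm{id}$.

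By Corollary 3.2, the preimages under $\rho$ of the generating open sets are $U(y_p)$, $U(c(p,q))$ and $U(x(0))$. So $\rho$ is continuous.

Finally, let $X\in\mathcal K[E]$ and $\varphi(\chi,\mathfrak p)\in U(X)$. By Lemma 4.3, $\varphi$ maps the open neighbourhood $N_E(\chi)\times U(\Phi_\chi X)$ of $(\chi,\mathfrak p)$ into $U(X)$. So $\varphi$ is continuous. ∎

## 6. Examples

**Groups.** Here $\operatorname{Char}(A)$ is the set of faces of $M$, with basic open sets $\{F:m\in F\}$. Taking complements identifies it with Kato's prime spectrum of the monoid $M$ [K]. Thus
$$\operatorname{Spc}\mathcal K[A]\cong\operatorname{Spec}(M)\times\operatorname{Spc}\mathcal K$$
for every ordered abelian group. The following examples do not have joins.

* For $\mathbb Z$ ordered by the monoid $\langle2,3\rangle$, the first factor is the Sierpiński space.
* For $\mathbb Z^d$ ordered by a non-simplicial pointed rational polyhedral cone, it is the face poset of the cone.
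* For Minkowski space $\mathbb R^{1+n}$, $n\ge2$, with the causal order, it has a closed point, a generic point, and one further point for each future light ray from the origin.

**Nonnegative filtrations.** Let $P=\mathbb N$ or $\mathbb R_{\ge0}$. The face $\{p:\chi(p)=1\}$ is $\{0\}$ or $P$. In the second case $\chi(p,q)=\chi(0,q-p)$. So there are three characters, giving the degree-zero graded piece, the underlying object, and the total associated graded. The first two points are open, and both specialize to the third. Iterating Theorem A, the spectrum for $P^d$ consists of $3^d$ copies of $\operatorname{Spc}\mathcal K$. For $\mathbb Z^d$ there are $2^d$ copies.

**Sheaves.** Let $P$ be the lattice of quasi-compact open subsets of a spectral space $Y$, with intersection as monoid operation. For $V\subseteq W$, the third axiom gives $\chi(V,W)\chi(V)=\chi(V)$, so $\chi(V,W)=\chi(V)$. Thus $\operatorname{Char}(P)$ is the space of filters of $P$, with the topology induced from $\{0,1\}^P$.

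Up to idempotent completion, compact sheaves on $Y$ are obtained from $\mathcal K[P]$ by killing the ideal generated by $y_\varnothing$ and the total cofibers of the Mayer–Vietoris squares. The characters that kill these objects are the prime filters, which are the points of $Y$. We recover Aoki's formula $Y_{\mathrm{cons}}\times\operatorname{Spc}\mathcal K$ [A, Theorem II].

## 7. Proof of Theorem C

From now on $A$ is an ordered abelian group with positive cone $M$. The category $\mathrm{Sp}[A]$ acts on $\mathcal C[A]$, and the twists of $X$ are the objects $X\otimes y_a$. Each $\Phi_F$ is unchanged by twisting.

A subset $W\subseteq A$ is *convex* if $w\le a\le w'$ with $w,w'\in W$ implies $a\in W$. For such $W$, let $\mathbb S_W\in\mathrm{Sp}[A]$ be constantly $\mathbb S$ on $-W$ and zero elsewhere. Precisely, it is the suspension spectrum of the corresponding presheaf of pointed sets. The unit is $\mathbb S_M$, and translating $W$ twists $\mathbb S_W$. If $W'$ is up-closed in $W$, there is a cofiber sequence
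$$\mathbb S_{W'}\to\mathbb S_W\to\mathbb S_{W\setminus W'}.\tag{7.1}$$

For a face $F$, the subgroup $H_F=F-F$ is convex, and $H_F\cap M=F$. Put $\kappa_F=\mathbb S_{H_F}$.

We will use the following observation for $T\in\mathrm{Sp}[A]$:
$$\text{if $m\in F$ and $\tau_{0,m}\otimes T$ is objectwise zero, then $\Phi_FT=0$.}\tag{7.2}$$
Indeed, $\operatorname{colim}_n(T\otimes y_{nm})=0$, and $\Phi_F$ inverts the maps in this diagram.

**Lemma 7.1.**

1. *$\Phi_{F'}\kappa_F=0$ for $F'\ne F$, and $\mathbb S$ is a retract of $\Phi_F\kappa_F$.*
2. *For $X\in\mathcal C[A]$, the objects $X\otimes\kappa_F$ and $\Phi_F(X)\otimes\kappa_F$ generate the same twist-closed localizing subcategory.*

*Proof.* Write $H=H_F$. The character of $F$ is $\bigoplus_{\gamma\in A/H}w_\gamma$, where $w_\gamma$ is constantly $\mathbb S$ on the coset $\gamma$ and zero elsewhere.

(1) If there is $m\in F'\setminus F$, apply (7.2). If there is $m\in F\setminus F'$, then $\tau_{0,m}\otimes\kappa_F$ is invertible and $\Phi_{F'}$ sends it to zero. In both cases $\Phi_{F'}\kappa_F=0$.

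The right adjoint of $\Phi_{w_H}\colon\mathrm{Sp}[A]\to\mathrm{Sp}$ sends $\mathbb S$ to the presheaf $a\mapsto\operatorname{map}(w_H(a),\mathbb S)$, which is $\kappa_F$. Since $\mathbb S=\Phi_{w_H}(y_0)$, the triangle identity makes $\mathbb S$ a retract of $\Phi_{w_H}\kappa_F$. The latter is a summand of $\Phi_F\kappa_F$.

(2) The colimit-preserving functor $-\otimes\kappa_F$ on $\mathrm{Sp}[A]$ is determined by the diagram
$$A\times A^{\mathrm{op}}\to\mathrm{Sp},\qquad(b,a)\mapsto(y_b\otimes\kappa_F)_a=(\kappa_F)_{a-b}.$$
This diagram is constantly $\mathbb S$ on the locus $b-a\in H$, and zero elsewhere. An arrow $(b,a)\to(b',a')$ within this locus has $(b'-b)+(a-a')\in F$, so both summands lie in $F$. Therefore the diagram splits according to the common coset of $a$ and $b$. Tensoring with $\mathcal C$ gives
$$X\otimes\kappa_F\simeq\bigoplus_{\gamma\in A/H}\Phi_{w_\gamma}(X)\otimes\mathbb S_{-\gamma}.$$
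Each $\mathbb S_{-\gamma}$ is a twist of $\kappa_F$, and $\Phi_FX=\bigoplus_\gamma\Phi_{w_\gamma}X$. This proves (2). ∎

Let $\mathcal G\subseteq\mathrm{Sp}[A]$ be the twist-closed localizing subcategory generated by all the $\kappa_F$.

**Lemma 7.2.** *If $A$ contains no tree, then the unit lies in $\mathcal G$.*

*Proof.* Call a convex set $W$ *small* if $\mathbb S_V\in\mathcal G$ for every convex $V\subseteq W$. Otherwise call it *large*. Smallness has three closure properties.

* Translates and convex subsets of small sets are small.
* If $W'$ is up-closed in a convex set $W$, and $W'$ and $W\setminus W'$ are small, then $W$ is small. This follows from (7.1).
* If a convex set $W$ is a union of small subsets that are up-closed in $W$, then $W$ is small. For finite unions use the previous properties, and then pass to filtered colimits.

*Claim. If $W$ is large and has a least element, there is $b\in W$ such that $W\cap(b+M)$ and $W\setminus(b+M)$ are both large.*

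Suppose not. Translate so that $\min W=0$. Then $W$ is down-closed in $M$. Put
$$F=\{m\in M:\ W\setminus(m+M)\text{ is small}\}.$$
This set contains $0$ and is down-closed in $M$. It lies in $W$, because $W\setminus(m+M)=W$ for $m\in M\setminus W$.

Let $m,m'\in F$ and $V=W\setminus(m+m'+M)$. Then
$$V\cap(m+M)\subseteq m+\bigl(W\setminus(m'+M)\bigr),\qquad V\setminus(m+M)\subseteq W\setminus(m+M).$$
So $V$ is small, and $m+m'\in F$. Thus $F$ is a face.

For $b\in W\setminus F$, our supposition says that $W\cap(b+M)$ is small. The union of these sets is $W\setminus F$, which is therefore small. We reach a contradiction by showing that $F$ is small too.

For $f\in F$, the set $F\setminus(f+F)$ is contained in $W\setminus(f+M)$, so it is small. Its translate $(F-f)\setminus F$ is up-closed in $H_F\setminus F$, and these translates cover $H_F\setminus F$. Hence $H_F\setminus F$ is small. Since $\kappa_F\in\mathcal G$, the sequence (7.1) gives $\mathbb S_F\in\mathcal G$.

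A nonempty up-closed subset $V$ of $F$ contains some $f+F$, with small complement in $V$. Hence $\mathbb S_V\in\mathcal G$. Every convex subset of $F$ is the difference of two nested up-closed subsets of $F$. So $F$ is small, and the claim follows.

Now suppose that $M$ is large. Put $W_\varnothing=M$. Given $W_s$, choose $b$ as in the claim and put
$$W_{s1}=W_s\cap(b+M),\qquad W_{s0}=W_s\setminus(b+M).$$
These are large convex sets, with least elements $b$ and $\min W_s$ respectively. The elements $a_s=\min W_s$ form a tree, contrary to hypothesis. So $M$ is small, and $\mathbb S_M\in\mathcal G$. ∎

For a family $(\mathcal D_F)$ of localizing subcategories of $\mathcal C$, put
$$\Psi((\mathcal D_F))=\{X:\Phi_FX\in\mathcal D_F\text{ for all }F\}.$$
This subcategory is localizing and twist-closed. By Lemma 7.1(1), it contains $x\otimes\kappa_F$ for $x\in\mathcal D_F$, and its associated family is $(\mathcal D_F)$. Hence the map in Theorem C is always surjective. It is bijective if and only if $\mathcal L=\Psi((\mathcal L_F))$ for every $\mathcal L$.

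**Proof that (1) implies (2).** Clearly $\mathcal L\subseteq\Psi((\mathcal L_F))$. By Lemma 7.1(2), the localizing subcategory $\{x:x\otimes\kappa_F\in\mathcal L\}$ contains $\Phi_F\mathcal L$, and hence contains $\mathcal L_F$.

Let $X\in\Psi((\mathcal L_F))$. Then $\Phi_F(X)\otimes\kappa_F\in\mathcal L$, so $X\otimes\kappa_F\in\mathcal L$, for every $F$. Therefore $X\otimes\mathcal G\subseteq\mathcal L$. Lemma 7.2 gives $X\in\mathcal L$.

Suppose there were a chain of faces $F_1\supsetneq F_2\supsetneq\cdots$. Choose $m_i\in F_i\setminus F_{i+1}$ and put $a_s=\sum_is_im_i$. If $s$ has length $n-1$ and $t$ extends $s0$, then $a_t-a_s\in F_{n+1}$, whereas $a_{s1}-a_s=m_n\notin F_{n+1}$. Thus $a_{s1}\not\le a_t$, and $(a_s)$ is a tree. So the chain condition holds.

**Proof that (2) implies (1).** Suppose $A$ contains a tree. After translation, $M$ contains one. Choose a face $F$ minimal among those containing a tree, and choose a tree $(a_s)$ in $F$. Fix $0\neq z\in\mathcal K$ and put
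$$W=F\setminus(a_1+M),\qquad X=z\otimes\mathbb S_W.$$

By (7.2), $\Phi_{F'}X=0$ unless $F'\subsetneq F$. Indeed, we use $m\in F'\setminus F$ if $F'\not\subseteq F$, and $m=a_1$ if $F'=F$. The assumed classification and Lemma 7.1(1) therefore give
$$X\in\operatorname{Loc}\bigl(x\otimes\mathbb S_\gamma:\ x\in\mathcal C,\ F'\subsetneq F,\ \gamma\in A/H_{F'}\bigr).\tag{7.3}$$

For $Y\in\mathcal C[A]$, put $h_s(Y)=\pi_*\operatorname{map}(z,Y_{-a_s})$. When $t$ extends $s$ there is a transition map $h_s(Y)\to h_t(Y)$. Let $\mathcal N$ consist of those $Y$ for which each element of each $h_s(Y)$ maps to zero in $h_t(Y)$ for some extension $t$ of $s$.

The class $\mathcal N$ is closed under shifts. It is closed under extensions: first kill the image of an element in the quotient, and then kill a lift to the fiber. It is closed under sums: since $z$ is compact, an element has finitely many components, which can be killed in succession. Thus $\mathcal N$ is localizing.

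Each generator in (7.3) lies in $\mathcal N$, because every word $s$ has an extension $t$ with $a_t\notin\gamma$. Otherwise $(a_{su}-a_s)_u$ would be a tree in $H_{F'}\cap M=F'$, contrary to the minimality of $F$.

However, $a_t\in W$ for every word $t$ beginning with $0$. So $\mathrm{id}_z\in h_0(X)$ is never killed, and $X\notin\mathcal N$. This contradicts (7.3). ∎

**Examples 7.3.**

(a) *If $M$ is finitely generated, there is no tree.* Otherwise the sequence $(a_{0^n1}-a_\varnothing)_n$ in $M$ would have no term below a later term. This contradicts Dickson's lemma.

(b) *A totally ordered group contains a tree if and only if it contains an order-embedded copy of $\mathbb Q$.* The elements $a_{s1}$ of a tree are ordered like the binary fractions $0.s1$, which form a dense countable order without endpoints. Conversely, the fractions $0.s$ form a tree in $\mathbb Q$. So the classification holds for lexicographic $\mathbb Z^d$. It fails, for every nonzero $\mathcal K$, for $\mathbb Q$, $\mathbb R$ and $\mathbb Z+\mathbb Z\sqrt2$, whose cones have only two faces.

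(c) *Finite rank implies the chain condition.* If $F'\subsetneq F$, an element of $F\setminus F'$ has no positive multiple in $H_{F'}$. So $H_{F'}$ has smaller rank than $H_F$.

## 8. Proofs of Theorems B and A(2)

For finite $E\subseteq A$, put $\Delta_E=\{e'-e:e\le e'\text{ in }E\}$. The restriction of $\Phi_F$ to $\mathcal K[E]$ depends only on $F\cap\Delta_E$. For $X\in\mathcal K[E]$, Lemma 4.3 says
$$F_1\cap\Delta_E\subseteq F_2\quad\Longrightarrow\quad\Phi_{F_2}X\in\operatorname{thick}(\Phi_{F_1}X).\tag{8.1}$$

### Proof of Theorem B

*The associated family satisfies $(\dagger)$.* If $x\in\mathcal J_F$, then $x\in\operatorname{thick}(\Phi_FX)$ for a single $X\in\mathcal J$, say $X\in\mathcal K[E]$. By (8.1), the set $\Lambda=\Delta_E\setminus F$ works.

*Every family satisfying $(\dagger)$ occurs.* Given such a family $(\mathcal D_F)$, let
$$\mathcal J=\{X\in\mathcal K[A]:\Phi_FX\in\mathcal D_F\text{ for all }F\}.$$
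For $x\in\mathcal D_F$, choose $\Lambda$ as in $(\dagger)$ and put $X=x(0)\otimes\bigotimes_{m\in\Lambda}c(0,m)$. If $F'$ meets $\Lambda$, then $\Phi_{F'}X=0$. Otherwise $\Phi_{F'}X$ is a nonempty finite sum of shifts of $x$. Hence $X\in\mathcal J$ and $x\in\mathcal J_F$. So $\mathcal J_F=\mathcal D_F$.

*The family determines $\mathcal J$.* Let $Y\in\mathcal K[A]$ satisfy $\Phi_FY\in\mathcal J_F$ for all $F$. We must show $Y\in\mathcal J$.

For each $F$ there is $X_F\in\mathcal J$ with $\Phi_FY\in\operatorname{thick}(\Phi_FX_F)$. The same $X_F$ works for all faces agreeing with $F$ on a certain finite set. The faces form a closed subset of the compact space $\{0,1\}^M$. Taking a finite sum of the $X_F$, we obtain one $X\in\mathcal J$ such that
$$\Phi_FY\in\operatorname{thick}(\Phi_FX)\quad\text{for all faces }F.\tag{8.2}$$

Choose a finite $E$ with $X,Y\in\mathcal K[E]$. Consider the finitely generated submonoids $M'\subseteq M$ that contain $\Delta_E$. Each has finitely many faces. Call a face $F'$ of $M'$ *bad* if $F'\cap\Delta_E$ is not of the form $F\cap\Delta_E$ for a face $F$ of $M$.

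The sets of bad faces form an inverse system of finite sets. Its limit is empty, since a compatible family of faces defines a face of $M$. Hence some $M'$ has no bad face.

Let $A'$ be the group $A$ ordered by this $M'$. It induces the same order on $E$ as $A$ does. So $X$ and $Y$ lift to $\mathcal K[A']$, and (8.2) holds for all faces of $M'$. By Example 7.3(a) and Theorem C, $Y$ lies in the localizing subcategory of $\mathcal C[A']$ generated by the twists of $X$. By Neeman's theorem, it lies in the thick subcategory they generate. Applying $\mathcal K[A']\to\mathcal K[A]$ gives $Y\in\mathcal J$. ∎

### Proof of Theorem A(2)

The projection is induced by the monoidal functor $x\mapsto x(0)$, so it is a morphism of ringed spaces. We show that it induces an isomorphism on the stalk at $\mathfrak P=\Phi_F^{-1}(\mathfrak p)$.

Let $\mathcal J\subseteq\mathfrak P$ be the twist-closed thick subcategory generated by
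$$x(0)\quad(x\in\mathfrak p),\qquad x(0)\otimes c(0,f)\quad(x\in\mathcal K,\ f\in F).$$
If $F\not\subseteq F'$, then $\mathcal J_{F'}=\mathcal K$. If $F\subseteq F'$, then $\Phi_{F'}\mathfrak P\subseteq\mathfrak p\subseteq\mathcal J_{F'}$, by (8.1). Theorem B gives $\mathcal J=\mathfrak P$.

Let $L\colon\mathcal C\to\mathcal C$ be the localization with kernel $\operatorname{Loc}(\mathfrak p)$, and put
$$Y=\operatorname{colim}_{f\in F}(L\mathbf 1)(f).$$
This colimit is filtered, and the cone of $\mathbf 1\to Y$ lies in $\operatorname{Loc}(\mathfrak P)$. The value $Y_a$ is $L\mathbf 1$ if $a$ lies below an element of $F$, and zero otherwise. So every $Y_a$ is right orthogonal to $\mathfrak p$, and $Y_{a+f}\to Y_a$ is an equivalence for $f\in F$.

Thus $Y$ is right orthogonal to all twists of the generators of $\mathfrak P$. It is therefore the localization of the unit away from $\mathfrak P$. Neeman's theorem now gives
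$$\operatorname{End}_{\mathcal K[A]/\mathfrak P}(\mathbf 1)=\pi_0\operatorname{map}(\mathbf 1,Y)=\pi_0\operatorname{map}(\mathbf 1,L\mathbf 1)=\operatorname{End}_{\mathcal K/\mathfrak p}(\mathbf 1),$$
compatibly with $x\mapsto x(0)$. ∎

## References

[A] K. Aoki, *Tensor triangular geometry of filtered objects and sheaves*, Math. Z. 303 (2023); arXiv:2001.00319.

[B] P. Balmer, *The spectrum of prime ideals in tensor triangulated categories*, J. Reine Angew. Math. 588 (2005), 149–168.

[BGS] S. Balchin, J. O. Gómez and G. Stevenson, *The importance of being isolated*, arXiv:2605.19617 (2026).

[DS1] I. Dell'Ambrogio and G. Stevenson, *On the derived category of a graded commutative noetherian ring*, J. Algebra 373 (2013), 356–376.

[DS2] I. Dell'Ambrogio and G. Stevenson, *Even more spectra: tensor triangular comparison maps via graded commutative 2-rings*, Appl. Categ. Structures 22 (2014), 169–210.

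[G] M. Gallauer, *Tensor triangular geometry of filtered modules*, Algebra Number Theory 12 (2018), 1975–2003.

[K] K. Kato, *Toric singularities*, Amer. J. Math. 116 (1994), 1073–1099.

[L] J. Lurie, *Higher Algebra*, 2017.

[N1] A. Neeman, *The chromatic tower for $D(R)$*, Topology 31 (1992), 519–532.

[N2] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. École Norm. Sup. 25 (1992), 547–566.

[T] R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997), 1–27.
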